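\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
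\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Noetherianity of coloured fields and fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hrushovski's amalgamation method produces $\omega$-stable fields with
  additional structure: the fusions of two algebraically closed fields,
  and the black, red and green fields, among them the bad field. We
  show that all these theories are equational. They are even
  Noetherian: their definable sets are the constructible sets of
  Noetherian topologies refining the Zariski topology. For those of
  finite rank, the topological dimension is Morley rank. In particular,
  Hrushovski's fusion satisfies all the axioms of a Zariski geometry
  except the dimension theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The definable sets of an algebraically closed field are the
constructible sets of a Noetherian topology. This fact has two abstract
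versions for a complete theory $T$. Following Srour \cite{PS84}, call
$\phi(x;y)$ an \emph{equation} if every intersection of instances
$\phi(x,b)$ equals a finite subintersection, and call $T$
\emph{equational} if the equations generate all formulae under Boolean
operations. Following \cite{MZ24}, call $T$ \emph{Noetherian} if the
generating equations can be chosen so that their instances, taken all
together, generate a Noetherian topology in each tuple of variables.

Not every $\omega$-stable theory is equational \cite{HS89, MZ21}. On the
positive side, Martin-Pizarro and Ziegler proved that separably closed
fields and proper pairs of algebraically closed fields are equational
\cite{MZ20}, and later that the pairs are Noetherian \cite{MZ24}. Junker
and Lascar \cite{JL01} derived equationality from CM-triviality under
additional hypotheses on the rank. This is the setting of Hrushovski's
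new strongly minimal set \cite{Hr93}.

Hrushovski's method also produces fields. He fused two algebraically
closed fields, possibly of different characteristics, into one strongly
minimal set \cite{Hr92}. Poizat \cite{Po99, Po01} constructed fields of
rank $\omega\cdot2$ with a distinguished subset (black), additive
subgroup (red) or multiplicative subgroup (green). These were collapsed
to rank $2$ in \cite{Po99, BH00, BMZ07b, BHMW09}, and the collapsed green
field is the \emph{bad field}. Such structures are the standard evidence
that finite Morley rank does not force an algebro-geometric behaviour.
Do they nevertheless carry a substitute for the Zariski topology? We
know of no earlier answer, even for equationality. They are not
CM-trivial, since they contain a field \cite{Pi95}, and they are not
among the theories considered in \cite{MZ20, MZ24}.

In this paper, we will show that all of them are Noetherian (Theorem
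\ref{T:main}). In finite rank, the topologies can be chosen so that
Morley rank is Krull dimension. As a consequence, the dimension theorem
is the only axiom of Hrushovski and Zilber \cite{HZ96} which fails in
the fusion (Corollary \ref{C:zariski}), and a Noetherian topology with
the right dimension does not rule out a bad field.

The strategy is taken from \cite{MZ20}. A tame formula there states that
a polynomial system has a non-trivial solution in the distinguished
subfield. If the two sides of the formula are independent over a model,
they generate linearly disjoint fields. Their polynomial relations,
witnesses included, therefore survive when one side is moved within its
type over the model. Completeness of projective varieties guarantees
that no witness is lost in the process. We also quantify over coloured
points on a variety defined over a model, and move these points along
the variety. However, coloured witnesses can be lost, by merging with
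other coloured points, and each such loss raises the predimension. In
place of completeness, we use the inequality on dimensions of fibres to
show that the loss is always paid for by a drop in transcendence degree.
Since this estimate holds on a whole neighbourhood of a type, uniformly
in the formula, it yields Noetherianity by the criterion of Section
\ref{S:crit}.

\section{Equations and tame neighbourhoods}\label{S:crit}

Throughout this section, $T$ is a countable complete $\omega$-stable
theory and $\U$ is an uncountable saturated model. Global types, that
is, types over $\U$, are realised in a larger saturated model $\U'$.
Definable sets are subsets of powers of $\U$. We write $S_k$ for the
space of $k$-types over $\emptyset$.

We will use the following standard test (see \cite[Section 2]{MZ20}).

\begin{fact}\label{F:ind}
  The formula $\phi(x;y)$ is an equation if and only if $\phi(a_0,b_1)$
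  implies $\phi(a_0,b_0)$, for every indiscernible sequence
  $(a_i,b_i)_{i<\omega}$.
\end{fact}

A map $f:\U^n\to\U^k$ is \emph{basic} if each of its coordinates is
either a coordinate projection or a constant from $\U$. For given $n$
and $k$, there are finitely many \emph{shapes} of basic maps, if we
disregard the values of the constants. Basic maps are closed under
composition.

Fix a function $\rk$ which assigns an ordinal to each type over
$\emptyset$, and write $\rk(a)$ for $\rk(\tp(a))$.

\begin{definition}\label{D:tame}
  Let $p$ be a global type, realised by $a$. A definable set $Y$ in $p$
  is a \emph{tame neighbourhood} of $p$ if, for every $a'$ in $Y$ and
  every basic map $f$,
  \[ \tp(f(a'))=\tp(f(a))\qquad\text{or}\qquad\rk(f(a'))<\rk(f(a)).\]
\end{definition}

\noindent A definable subset of $Y$ which belongs to $p$ is again a tame
neighbourhood. In an algebraically closed field, with transcendence
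degree as $\rk$, the Zariski locus of $p$ is a tame neighbourhood.

Say that an $\emptyset$-definable set $C\subset\U^k$ \emph{respects} the
pair $(p,Y)$ if $Y\subset f^{-1}(C)$ for every basic map $f$ such that
$f^{-1}(C)$ belongs to $p$. In that case, $C$ respects all conjugates of
$(p,Y)$.

\begin{lemma}\label{L:closure}
  Suppose that every global type has a tame neighbourhood. Let
  $Y_0,\dots,Y_n$ be tame neighbourhoods of $p_0,\dots,p_n$. Every $q$
  in $S_k$ contains an $\emptyset$-definable set $C$ such that:
  \begin{enumerate}
  \item every other type $q'$ in $S_k$ containing $C$ has
    $\rk(q')<\rk(q)$;
  \item $C$ is an equation for every partition of its variables;
  \item $C$ respects $(p_0,Y_0),\dots,(p_n,Y_n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first find a set $C_0$ in $q$ satisfying (1). Let $Y$ be a tame
  neighbourhood of a global non-forking extension of $q$. By the open
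  mapping theorem, the types in $S_k$ having a global non-forking
  extension which contains $Y$ form an open neighbourhood of $q$. Each
  of them is realised in $Y$, so it equals $q$ or has smaller $\rk$.
  Choose $C_0$ inside this neighbourhood.

  Let $R\subset S_k\times S_k$ consist of the following pairs:
  \begin{itemize}
  \item $(\tp(a_0,b_1),\tp(a_0,b_0))$, for a partition of the $k$
    variables and an indiscernible sequence $(a_i,b_i)_{i<\omega}$;
  \item $(\tp(f(a)),\tp(f(a')))$, for $j\leq n$, a realisation $a$ of
    $p_j$, an element $a'$ of $Y_j$ and a basic map $f$ with values in
    $\U^k$.
  \end{itemize}
  A set which is closed under passing from the first to the second entry
  of a pair in $R$ satisfies (2) and (3), by Fact \ref{F:ind}.

  The set $R$ is compact. Indeed, there are finitely many partitions,
  indices $j$ and shapes. Indiscernibility is a type-definable
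  condition. If $p_j$ and $Y_j$ are definable over the finite tuple $c$,
  then so is, over $c$, the condition on $(a,a',b)$ that $a$ realises
  $p_j{\restriction}cb$ and $a'$ lies in $Y_j$.

  If $(r,r')$ is in $R$, then $r'=r$ or $\rk(r')<\rk(r)$. For pairs of
  the second kind, this is Definition \ref{D:tame}. For the first kind,
  let $Y$ be a tame neighbourhood of the average type $p$ of $(a_i)$,
  and choose $i$ with $a_i$ in $Y$. By stability, the sequence is an
  indiscernible set, so $(a,b_i)$ has the same type as $(a_0,b_1)$
  whenever $a$ realises $p$. Now apply Definition \ref{D:tame} to $a_i$
  and the map $x\mapsto(x,b_i)$.

  We construct $C$, satisfying (1) and closed under $R$, by induction on
  $\rk(q)$. Let $Z$ be the set of types which do not contain $C_0$ and
  are $R$-successors of types containing $C_0$. The set $Z$ is compact,
  and its elements have smaller $\rk$ than $q$. It is thus covered by
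  finitely many sets $C_1,\dots,C_l$ which were already constructed for
  elements of $Z$. Set $C=C_0\cup C_1\cup\dots\cup C_l$.
\end{proof}

\begin{theorem}\label{T:crit}
  Suppose that every global type has a tame neighbourhood. There is a
  family $\F$ of $\emptyset$-definable sets such that the following
  holds.
  \begin{enumerate}
  \item The sets $f^{-1}(C)\subset\U^n$, with $C$ in $\F$ and $f$ basic,
    are the closed sets of a Noetherian topology on $\U^n$. Basic maps
    are continuous.
  \item Every $\emptyset$-definable set is a Boolean combination of
    members of $\F$. Hence the definable sets are exactly the
    constructible ones, and $T$ is Noetherian.
  \item If $\rk$ is Morley rank, and the latter is finite and satisfies
    $\RM(ab)=\RM(a/b)+\RM(b)$, then irreducible closed sets have Morley
    degree $1$, and the Morley rank of a closed set is its Krull
    dimension.
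  \end{enumerate}
\end{theorem}

\begin{proof}
  There are only countably many types over $\emptyset$; list them as
  $q_0,q_1,\dots$ Every global type is the unique non-forking extension
  of its restriction to some finite tuple. Hence there are countably
  many global types up to conjugation. Let $p_0,p_1,\dots$ be
  representatives.

  We choose tame neighbourhoods $Y_n$ of $p_n$ and sets $C_n$ in $q_n$
  recursively. Suppose that $C_j$ is given for $j<n$, and that it is an
  equation for every partition. For $f$ of a fixed shape, the sets
  $f^{-1}(C_j)$ are the instances of one equation. So the intersection
  of all sets $f^{-1}(C_j)$ which belong to $p_n$, with $j<n$, is a
  finite one, and belongs to $p_n$. Choose $Y_n$ inside this
  intersection. Then choose $C_n$ by Lemma \ref{L:closure}, applied to
  $q_n$ and $(p_0,Y_0),\dots,(p_n,Y_n)$.

  Let $\F$ be the family of all $\emptyset$-definable sets which respect
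  every pair $(p_n,Y_n)$. By construction, each $C_j$ belongs to $\F$.

  For (1), observe that $\F$ is closed under finite unions, finite
  intersections and adding dummy variables. Hence the sets $f^{-1}(C)$
  are closed under finite unions and intersections, as well as under
  preimages by basic maps. Given any family $(X_\alpha)$ of such subsets
  of $\U^n$, consider the closed set $Z$ of global types which contain
  every $X_\alpha$. Each $p$ in $Z$ is of the form $\sigma(p_j)$ for an
  automorphism $\sigma$, and then $\sigma(Y_j)\subset X_\alpha$ for all
  $\alpha$. Thus $Z$ is also open. By compactness, the intersection of
  the $X_\alpha$'s is a finite subintersection.

  For (2), it suffices to see that $\F$ separates types. If $q_i\neq q_j$
  lie in $S_k$ and $\rk(q_i)\leq\rk(q_j)$, then $C_i$ belongs to $q_i$
  but not to $q_j$.

  For (3), let $X$ be closed and irreducible. By (2), the definable sets
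  containing a non-empty open subset of $X$ form a global type $p$. Let
  $a$ realise $p$, and choose a finite $c$ such that $p$ is the unique
  non-forking extension of $\tp(a/c)$. If $\tp(a,c)=q_j$, the closed set
  $X'=\{x\mid(x,c)\in C_j\}$ belongs to $p$, so it contains $X$. By
  additivity, every $a'$ in $X'$ either realises $\tp(a/c)$ or has
  $\RM(a'/c)<\RM(p)$. Therefore $X$ has rank $\RM(p)$ and degree $1$,
  and its proper closed subsets have smaller rank. This shows
  $\dim X\leq\RM(X)$.

  Conversely, if $\RM(X)\geq r+1$, then $X$ has two disjoint definable
  subsets of rank at least $r$. One of them is not in $p$, so it is
  contained in a proper closed subset of $X$. Some component of the
  latter has rank at least $r$, and $\dim X\geq r+1$ follows by
  induction.
\end{proof}

\begin{remark}\label{R:choice}
  In the above proof, we may prescribe the first pair $(p_0,Y_0)$, and
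  we may take each later $Y_n$ inside any given definable set of $p_n$.
\end{remark}

\section{Basics on varieties}\label{S:var}

In this section, $k$ is an algebraically closed field and $V$ is an
irreducible affine variety over $k$, identified with its set of
$k$-points. We write $\tr$ for transcendence degree and $\dim_v$ for the
dimension at the point $v$. A tuple $g$ in $k[V]$ is viewed as a morphism
on $V$. Its generic fibre has dimension $\dim V-\tr(g/k)$, and
$\dim_v g^{-1}(g(v))$ is never smaller. We say that $g$ is
\emph{equidimensional at $v$} if
\[\dim_v g^{-1}(g(v))=\dim V-\tr(g/k).\]
By Chevalley's theorem, this holds on a non-empty open subset of $V$.

The next lemma will replace the completeness of projective varieties.
Observe that the transcendence degrees on the left are taken over the
prime field, whereas the one on the right is taken over $k$.

\begin{lemma}\label{L:drop}
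  Let $v$ be a point of $V$, and let $w$ and $g$ be finite tuples in
  $k[V]$. Suppose that the entries of $g$ and the constants $g(v)$ occur
  in $w$, and that $g$ is equidimensional at $v$. If $k_0$ denotes the
  prime field, then
  \[\tr(w/k_0)-\tr(w(v)/k_0)\;\geq\;\tr(g/k).\]
\end{lemma}

\begin{proof}
  Let $\mathcal O$ be the local ring of $V$ at $v$. Set $A=k_0[w]$, and
  let $\mathfrak p$ be the ideal of elements of $A$ which vanish at $v$.
  The left-hand side is the height of $\mathfrak p$, since $A$ is an
  affine domain over $k_0$. For the local homomorphism
  $A_{\mathfrak p}\to\mathcal O$ of Noetherian rings, we have
  \cite[Theorem 15.1]{Ma86}
  \[\dim\mathcal O\leq\dim A_{\mathfrak p}+
    \dim\mathcal O/\mathfrak p\mathcal O.\]
  The entries of $g-g(v)$ lie in $\mathfrak p$, so the last summand is
  at most $\dim V-\tr(g/k)$. Since $\dim\mathcal O=\dim V$, the result
  follows.
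\end{proof}

For green fields, we need equidimensionality for infinitely many maps at
once. Given an irreducible subvariety $S$ of $\Gm^r$, let $H_S$ be the
smallest subtorus such that $S$ lies in one of its cosets, and set
$\cd(S)=\dim H_S-\dim S$. A closed irreducible subvariety $S$ of $W$ is
\emph{$\cd$-maximal} if $\cd(S')>\cd(S)$ for all closed irreducible $S'$
with $S\subsetneq S'\subset W$. The following consequence of Ax's theorem
is known as \emph{weak CIT}.

\begin{fact}[\cite{Po01, Zi02}; see also \cite{BHMW09, Hi12}]\label{F:CIT}
  In characteristic $0$, if $W$ is a closed subvariety of $\Gm^r$, only
  finitely many tori occur as $H_S$ for a $\cd$-maximal subvariety $S$
  of $W$.
\end{fact}

\begin{lemma}\label{L:uniform}
  Let $z=(z_1,\dots,z_r)$ be a tuple in $k[V]$, and consider one of the
  following families:
  \begin{enumerate}
  \item the subtuples of $z$;
  \item in characteristic $p$, the finite tuples of $\Fp$-linear
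    combinations of $z$;
  \item in characteristic $0$, if the $z_j$'s are units, the finite
    tuples of Laurent monomials in $z$.
  \end{enumerate}
  There is a non-empty open $V^0\subset V$ such that every member of the
  family is equidimensional at every point of $V^0$.
\end{lemma}

\begin{proof}
  In the first two cases there are only finitely many maps, up to
  repeating entries. In the third, let $W$ be the closure of $z(V)$ in
  $\Gm^r$. For a subtorus $H$, let $e_H$ be the dimension of the generic
  fibre of $W\to\Gm^r/H$. Choose a non-empty open $W^0\subset W$ such
  that $\dim_w(W\cap wH)=e_H$ for all $w$ in $W^0$ and all of the
  finitely many tori $H$ given by Fact \ref{F:CIT}. We show that this
  equality then holds for every subtorus $H$.

  Let $S$ be a component of $W\cap wH$ through $w$, so that
  $H_S\subset H$. Among the closed irreducible $S'$ with
  $S\subset S'\subset W$ and $\cd(S')\leq\cd(S)$, choose one of largest
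  dimension. It is $\cd$-maximal, hence $\dim S'\leq e_{H_{S'}}$. For an
  arbitrary $w_1$ in $W$, intersect $W\cap w_1H_{S'}$ with $w_1H_S$
  inside the smooth variety $w_1H_{S'}$. We obtain
  \begin{align*}
    \dim_{w_1}(W\cap w_1H)&\geq e_{H_{S'}}-\dim H_{S'}+\dim H_S\\
    &\geq\dim H_S-\cd(S')\;\geq\;\dim H_S-\cd(S)\;=\;\dim S.
  \end{align*}
  Thus $\dim S\leq e_H$, as claimed.

  Let $V^0$ consist of the points of $z^{-1}(W^0)$ at which $z$ is
  equidimensional. The fibres of a tuple of Laurent monomials on $\Gm^r$
  are finite unions of cosets of one subtorus $H$. At a point of $V^0$,
  the corresponding fibre in $V$ has dimension at most
  $(\dim V-\dim W)+e_H$, which is the generic value.
\end{proof}

We will also need to specialise roots. The following observation goes
back to Zilber \cite{Zi06}; its relevance for green fields is explained
in \cite{Hi12}.

\begin{lemma}\label{L:kummer}
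  In characteristic $0$, let $L$ be a finitely generated extension of
  $k$, and let $y$ be an $r$-tuple in $L^\times$, multiplicatively
  independent modulo $k^\times$. The pure hull of the group generated by
  $y$ in $L^\times/k^\times$ is free of rank $r$. If the tuple $z$ in
  $L^\times$ represents a basis of it, then
  \[L[t_1,\dots,t_r]/(t_1^l-z_1,\dots,t_r^l-z_r)\]
  is a field, for every $l\geq1$.
\end{lemma}

\begin{proof}
  The group $L^\times/k^\times$ embeds in the group of divisors of a
  normal projective model of $L$, so all its subgroups are free. By
  purity, the tuple $z$ generates a subgroup of order $l^r$ in
  $L^\times/(L^\times)^l$. Now use Kummer theory.
\end{proof}

\section{Model Theory of amalgamated fields}\label{S:MT}

We will treat all the examples at once. Let $T$ be a countable complete
$\omega$-stable theory. Assume that its universe carries
$\emptyset$-definable structures $K_1,\dots,K_s$ of algebraically closed
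field, and an $\emptyset$-definable subset $P$ of \emph{coloured}
elements. The set $P$ is equipped with a closure operator $\spn$, of one
of three kinds:
\begin{itemize}
\item \emph{Discrete}: $\spn(X)=X$.
\item \emph{Additive}: all $K_i$'s have characteristic $p>0$ and the same
  addition, $P$ is an additive subgroup, and $\spn$ is the $\Fp$-linear
  span.
\item \emph{Multiplicative}: $s=1$, the characteristic is $0$, the set
  $P$ is a divisible torsion-free multiplicative subgroup, and $\spn$ is
  the $\Q$-linear span.
\end{itemize}
In each case we have a modular pregeometry, whose dimension we denote by
$\ldim$, and $\spn(X)$ is algebraic over $X$ in every $K_i$.

Write $\gen X=X\cup\spn(X\cap P)$. A set is \emph{finitely generated} if
it equals $\gen X$ for some finite $X$. Fix positive integers
$\lambda_1,\dots,\lambda_s$ and $\nu$, and let $\tr_i$ denote
transcendence degree in $K_i$. For $X$ finitely generated, set
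\[\tau(X)=\sum_{i=1}^s\lambda_i\tr_i(X)\qquad\text{and}\qquad
  \delta(X)=\tau(X)-\nu\ldim(X\cap P).\]
The relative version $\tau(X/Z)$ is defined likewise. Modularity gives
\begin{equation}\label{E:submod}
  \delta(\gen{X\cup Z})+\delta(X\cap Z)\leq\delta(X)+\delta(Z).
\end{equation}
A finitely generated set $X$ is \emph{self-sufficient} if
$\delta(X)\leq\delta(Z)$ for all finitely generated $Z\supset X$. For a
finite tuple $a$, let $d(a)$ be the infimum of $\delta(X)$ over the
finitely generated sets $X$ containing $a$. These notions are computed in
a saturated model, and depend only on the type of the generators.

\begin{definition}\label{D:amalgam}
  The theory $T$ is an \emph{amalgam of fields} if:
  \begin{enumerate}
  \item $\delta(X)\geq0$ for all finitely generated $X$;
  \item a bijection between self-sufficient sets is elementary whenever
    it preserves $P$ and its complement and extends, for each $i$, to an
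    isomorphism between the generated subfields of $K_i$.
  \end{enumerate}
  It is \emph{collapsed} if, moreover, $\RM(a/b)=d(ab)-d(b)$ for all
  finite tuples $a$ and $b$.
\end{definition}

This is all we need from the constructions.

\begin{fact}\label{F:examples}
  The following theories are amalgams of fields.
  \begin{enumerate}
  \item The strongly minimal fusions of two algebraically closed fields
    of arbitrary characteristics \cite{Hr92, BMZ07a}. The kind is
    discrete, $P$ is the universe and $\delta=\tr_1+\tr_2-\ldim$.
  \item The strongly minimal fusions of two algebraically closed fields
    of characteristic $p$ over their additive group \cite{BMZ06b}. The
    kind is additive, with $P$ and $\delta$ as before.
  \item The black fields of rank $\omega\cdot2$ and of rank $2$
    \cite{Po99, BH00, BMZ06a}, of discrete kind.
  \item The red fields of rank $\omega\cdot2$ \cite{Po01} and of rank $2$
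    \cite{BMZ07b}, of additive kind.
  \item The green field of rank $\omega\cdot2$ \cite{Po01} and the bad
    fields of rank $2$ \cite{BHMW09}, of multiplicative kind (see also
    \cite{Hi12}).
  \end{enumerate}
  In the last three cases, $s=1$, $\lambda_1=2$ and $\nu=1$. All the
  theories of finite rank in this list are collapsed.
\end{fact}

\noindent For coloured fields, condition (2) is often stated for
self-sufficient subfields or subspaces. Our version follows, because a
self-sufficient set contains every coloured element which is algebraic
over it. Any extension of the given bijection to the algebraic closures
thus preserves the colour.

From now on, $T$ is an amalgam of fields, with $\U\prec\U'$ as in Section
\ref{S:crit}. If $X$ is self-sufficient, then \eqref{E:submod} yields
\begin{equation}\label{E:meet}
  \delta(X\cap Z)\leq\delta(Z)\quad\text{for all finitely generated }Z.
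\end{equation}
It follows that the intersection of two self-sufficient sets is again
self-sufficient. Every finite tuple $a$ is hence contained in a smallest
self-sufficient set $\cl(a)$, and $\delta(\cl(a))=d(a)$. The set $\cl(a)$
is countable and invariant over $a$, so it lies in the model-theoretic
algebraic closure of $a$. In particular, every finitely generated subset
of $\U$ is contained in a self-sufficient subset of $\U$.

The next lemma is the usual description of types over a model (cf.\
\cite{BMW15}). It plays the part of the linear disjointness statement in
\cite{MZ20}: all the witnesses for $a$, over arbitrary parameters from
$\U$, come from one finitely generated set together with $\U$.

\begin{lemma}\label{L:model}\hfill
  \begin{enumerate}
  \item Every finite tuple $a$ in $\U'$ lies in a finitely generated set
    $B$ such that $\cl(f(a))\subset\gen{B\cup\U}$ for all basic maps $f$.
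  \item If $g$ is an $m$-tuple of coloured elements of $\U'$, linearly
    independent over $P\cap\U$, then $\tau(g/\U)\geq\nu m$. The
    inequality is strict if $T$ is collapsed and $m>0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a finitely generated $X\subset\U'$, set
  $\varepsilon(X)=\delta(X)-\delta(X\cap\U)$. Applying \eqref{E:meet} to
  a self-sufficient subset of $\U$ containing $X\cap\U$, we see that
  $\varepsilon(X)\geq0$. Choose $B$ containing $a$ with $\varepsilon(B)$
  minimal. Let $C\subset\U$ be self-sufficient, containing $B\cap\U$ and
  the constants of $f$. For every finitely generated
  $X\supset B\cup C$, we have
  \[\delta(X)=\delta(X\cap\U)+\varepsilon(X)\geq\delta(C)+\varepsilon(B)
    \geq\delta(\gen{B\cup C}),\]
  the last inequality by \eqref{E:submod}. So $\gen{B\cup C}$ is
  self-sufficient, and it contains $\cl(f(a))$.

  For (2), choose a finite $c$ in $\U$ such that $\gen c$ is
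  self-sufficient and $\tau(g/c)=\tau(g/\U)$. Then
  \[\tau(g/\U)-\nu m=\delta(\gen{gc})-\delta(\gen c)\geq d(gc)-d(c)\geq0.\]
  If $T$ is collapsed and $m>0$, then $d(gc)-d(c)=\RM(g/c)$ is positive,
  since $g$ does not lie in $\U$.
\end{proof}

\section{Noetherianity of amalgamated fields}\label{S:main}

By Theorem \ref{T:crit}, it remains to find tame neighbourhoods. For a
finite tuple $a$, set
\[\rk(a)=\begin{cases}
    d(a)=\RM(a), & \text{if $T$ is collapsed,}\\
    \omega\cdot d(a)+\tau(\cl(a)), & \text{otherwise.}
  \end{cases}\]

\begin{prop}\label{P:tame}
  In an amalgam of fields, every global type has a tame neighbourhood.
\end{prop}

\begin{proof}
  Let $a$ in $\U'$ realise the global type $p$. Choose $B$ as in Lemma
  \ref{L:model}, and set $\Sigma=\gen{B\cup\U}$. Let $u$ be a finite
  tuple which generates $B$ and contains $a$. Some subtuple $z$ of $u$ is
  a basis of $\Sigma\cap P$ over $P\cap\U$.

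  In the multiplicative case, we improve the choice of $z$. It is
  multiplicatively independent modulo $\U^\times$, as its monomials are
  coloured. Consider the pure hull of the group it generates in
  $\U(u)^\times/\U^\times$. Since $P$ is divisible and $\U$ is
  algebraically closed, every class in this hull has a representative in
  $\spn(z)$. We may therefore replace $z$ by a coloured tuple in
  $\U(u)\cap\Sigma$ satisfying the conclusion of Lemma \ref{L:kummer}.
  Append the new tuple $z$ and the inverses of its entries to $u$. This
  does not change the field $\U(u)$.

  In all cases,
  \[\Sigma=\U\cup u\cup\spn\bigl(z\cup(P\cap\U)\bigr).\]
  Let $V_i$ be the locus of $u$ over $\U$ in the field $K_i$. Its
  coordinate ring is the subring $R_i$ of $K_i$ generated by $\U$ and
  $u$. Let $V_i^0$ be given by Lemma \ref{L:uniform}, for the family
  (1), (2) or (3) according to whether the kind is discrete, additive or
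  multiplicative. Consider the following conditions on a tuple $u'$,
  with corresponding subtuples $a'$ and $z'$:
  \begin{itemize}
  \item $u'$ lies in $V_i^0$ for every $i$;
  \item the entries of $z'$ are coloured and, in the discrete case,
    pairwise distinct.
  \end{itemize}
  Let $Y$ be the definable set of all $a'$ which extend to such a tuple
  $u'$. The tuple $u$ satisfies both conditions, so $Y$ belongs to $p$.
  In order to show that $Y$ is tame, fix $a'$ in $Y$, with witness $u'$
  in $\U$.

  \begin{claim}\label{Cl:h}
    There is a map $h:\Sigma\to\U$, fixing $\U$ pointwise and sending $u$
    to $u'$, which extends for each $i$ to a homomorphism on the subring
    of $K_i$ generated by $\Sigma$. It maps $\Sigma\cap P$ into $P$,
    linearly in the additive and multiplicative cases.
  \end{claim}

  \begin{proof}[Proof of Claim \ref{Cl:h}]
    Evaluation at $u'$ is a homomorphism $R_i\to\U$. In the discrete and
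    additive cases, the set $\Sigma$ is contained in each $R_i$, and these
    homomorphisms agree on it. They map $\Sigma\cap P$ into $P$, because
    $z'$ is coloured.

    In the multiplicative case, denote by $z^{1/l}$ the unique tuple of
    coloured $l$-th roots of $z$. By Lemma \ref{L:kummer}, the ring
    $R_1[z^{1/l}]$ is isomorphic to $R_1[t]/(t^l-z)$. So evaluation at
    $u'$ extends to it, sending $z^{1/l}$ to the coloured roots
    $z'^{1/l}$. These extensions are compatible as $l$ varies, and their
    union is as required.
  \end{proof}

  The map $h$ may identify coloured elements. We now bound the resulting
  loss.

  \begin{claim}\label{Cl:loss}
    Let $D\subset\Sigma$ be finitely generated, and set
    $m=\ldim(D\cap P)-\ldim h(D\cap P)$. Then
    \[\tau(D)-\tau(h(D))\geq\nu m.\]
    The inequality is strict if $T$ is collapsed and $m>0$.
  \end{claim}

  \begin{proof}[Proof of Claim \ref{Cl:loss}]
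    We first find an $m$-tuple $g$ in $D\cap P$, linearly independent
    over $P\cap\U$, such that the entries of $h(g)$ lie in $D\cap\U$.

    In the discrete case, $h$ is injective on $z$ and on $\U$. Hence each
    non-trivial fibre of $h$ on $D\cap P$ is a pair $\{z_j,z'_j\}$. There
    are $m$ such pairs; let $g$ list their elements $z_j$. In the other
    two cases, let $g$ be a basis of the kernel of $h$ on $D\cap P$. The
    entries of $h(g)$ equal the neutral element, which lies in $D\cap\U$.
    Since $h$ fixes $\U$, the kernel meets $\U$ trivially, so $g$ is
    independent over $P\cap\U$. In the multiplicative case, raise $g$ to
    a power so that its entries are Laurent monomials in $z$ times
    elements of $\U$.

    Up to translation by elements of $\U$ in the relevant group, $g$
    belongs to the family chosen in Lemma \ref{L:uniform}. So it is
    equidimensional at the point $u'$ of each $V_i$.

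    Let $w$ list $g$, $h(g)$, the uncoloured elements of $D$ and a basis
    of $D\cap P$. We may assume that $w$ lies in each $R_i$, after
    raising this basis to a power in the multiplicative case. The set $D$
    is algebraic over $w$, and $h(D)$ is algebraic over $h(w)$. By Lemma
    \ref{L:drop},
    \[\tr_i(D)-\tr_i(h(D))\geq\tr_i(g/\U)\quad\text{for each }i.\]
    Thus $\tau(D)-\tau(h(D))\geq\tau(g/\U)$, and we conclude by Lemma
    \ref{L:model}\,(2).
  \end{proof}

  Let now $f$ be a basic map. Set $D=\cl(f(a))$, which is a subset of
  $\Sigma$ by the choice of $B$, and $D'=\gen{h(D)}$. The set $D'$
  contains $h(f(a))=f(a')$. With $\kappa=\tau(D)-\tau(D')$ and $m$ as in
  Claim \ref{Cl:loss}, we have
  \begin{equation}\label{E:chain}
    d(f(a'))\leq\delta(D')\leq\delta(D)-\kappa+\nu m\leq\delta(D)=d(f(a)).
  \end{equation}
  If one of these inequalities is strict, then $\rk(f(a'))<\rk(f(a))$.
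  Assume hence that all are equalities. Then $D'$ is self-sufficient,
  $D'\cap P=h(D\cap P)$ and $\kappa=\nu m$.

  If $\kappa>0$, then $T$ is not collapsed, by Claim \ref{Cl:loss}. Since
  $\cl(f(a'))\subset D'$, we get
  \[\tau(\cl(f(a')))\leq\tau(D')<\tau(D),\]
  so $\rk(f(a'))<\rk(f(a))$ once more.

  Suppose finally that $\kappa=0$. Then $\tr_i(D)=\tr_i(h(D))$ for every
  $i$, as a homomorphism cannot increase transcendence degree. The
  homomorphism extending $h$ is therefore injective on the subring of
  $K_i$ generated by $D$, and it extends to the fraction field. Since
  $D'\cap P=h(D\cap P)$, the map $h$ is a bijection from $D$ onto $D'$
  preserving $P$ and its complement. By Definition
  \ref{D:amalgam}\,(2), it is elementary on $D$, so
  $\tp(f(a'))=\tp(f(a))$.
\end{proof}

\begin{theorem}\label{T:main}
  Every amalgam of fields is Noetherian, and in particular equational.
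  This applies to all the fusions and coloured fields in Fact
  \ref{F:examples}. More precisely, there are Noetherian topologies on
  the sets $\U^n$, invariant under automorphisms, such that:
  \begin{enumerate}
  \item the definable sets are exactly the constructible ones;
  \item basic maps are continuous, and the Zariski-closed sets of each
    $K_i$ are closed;
  \item if the theory is collapsed, then $\U$ is irreducible, irreducible
    closed sets have Morley degree $1$, and the Morley rank of a closed
    set equals its Krull dimension.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Theorem \ref{T:crit} and Proposition \ref{P:tame}. Only the
  assertions on Zariski-closed sets and on the irreducibility of $\U$
  remain to be shown. By Remark \ref{R:choice}, we may take $Y_n$ inside
  the Zariski locus of $p_n$ in each $K_i$. Every polynomial equation
  with integer coefficients then respects all pairs $(p_n,Y_n)$, so it
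  belongs to $\F$. Zariski-closed sets are finite intersections of basic
  preimages of such equations.

  If the theory is collapsed, let $p_0$ be the unique generic type of the
  field. An element which is not generic over a tuple $b$ has smaller
  Morley rank over $b$. By additivity, $Y_0=\U$ is a tame neighbourhood
  of $p_0$; it is also the Zariski locus of $p_0$. With this choice, the
  only closed set in $p_0$ is $\U$, which is therefore irreducible.
\end{proof}

\begin{cor}\label{C:bad}
  There is a field of characteristic $0$ and Morley rank $2$, with a
  proper infinite definable multiplicative subgroup, whose definable sets
  are the constructible sets of Noetherian topologies for which Krull
  dimension is Morley rank.
\end{cor}

\subsection*{The axioms of a Zariski geometry}

Hrushovski and Zilber \cite{HZ96} consider a set $X$ with a Noetherian
topology on each $X^n$, subject to four axioms:
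\begin{itemize}
\item[(Z0)] Basic maps are continuous and diagonals are closed.
\item[(Z1)] The projection of an irreducible closed set contains a
  non-empty open subset of its closure.
\item[(Z2)] $X$ is irreducible, and for every closed
  $C\subset X^n\times X$, the fibres of $C$ over $X^n$ which differ from
  $X$ are finite of bounded size.
\item[(Z3)] (The dimension theorem.) $\dim X^n\leq n$, and intersecting
  an irreducible closed set with a diagonal $x_i=x_j$ yields only
  components of codimension at most $1$ in that set.
\end{itemize}

\begin{cor}\label{C:zariski}
  The strongly minimal fusion of two algebraically closed fields, of
  arbitrary characteristics, admits Noetherian topologies which satisfy
  \textup{(Z0)}, \textup{(Z1)}, \textup{(Z2)} and $\dim\U^n=n$, and whose
  constructible sets are its definable sets.
\end{cor}

\begin{proof}
  Use the topologies of Theorem \ref{T:main}, which gives (Z0) and the
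  dimension of $\U^n$. The projection of an irreducible closed set is
  irreducible by continuity, and constructible because it is definable,
  whence (Z1). A proper closed subset of the irreducible set $\U$ has
  rank $0$, so it is finite. The uniform bound in (Z2) follows from
  strong minimality.
\end{proof}

By \cite{HZ96}, a non-locally modular geometry satisfying all four axioms
is, up to a finite cover, a curve over a single pure algebraically closed
field. It cannot carry two field structures of different characteristics.
So Corollary \ref{C:zariski} shows that the dimension theorem cannot be
omitted from that result, even when the geometry is already a field.

The topologies above depend on an enumeration of the types, and we have
not shown that they are compatible with the field operations.

\begin{question}
  Can the topologies of a coloured field be chosen so that all polynomial
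  maps are continuous?
\end{question}

\end{document}
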